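\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Prop}[Tm]{Proposition}
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Cor}[Tm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}{\vert\kern-.1em\vert\kern-.1em\vert}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

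\begin{document}
\begin{center}
{\Large\bf Energy carrying directions and Sommerfeld condition\\[3pt]
for the Helmholtz equation with variable index at infinity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\bf Abstract}
\smallskip
We study the Helmholtz equation when the index $n(x)$ tends at infinity to a positive function $n_\infty(x/|x|)$. Perthame and Vega showed that the energy concentrates on the critical points of $n_\infty$, and asked whether only local maxima can carry it. This is known when $n_\infty$ is a Morse function. We determine the directions that carry energy without any nondegeneracy assumption. If $n_\infty$ is analytic, or has finitely many critical points, or is any smooth function on the circle, the angular distribution of the energy has a limit. A Borel set of directions then carries energy for some source if and only if it attracts a set of rays of positive measure. In particular the question has a negative answer in general, already for $n=2+x_1^3/|x|^3$. We also prove the explicit Sommerfeld condition
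$$\int_{\R^d}\Big|\nabla u-in_\infty^{1/2}u\,\frac{x}{|x|}\Big|^2\frac{dx}{1+|x|}<\infty$$
for Lipschitz indices, with no smallness or high frequency assumption.

\section{Introduction}

We consider in $\R^d$, $d\ge2$, the Helmholtz equation
\begin{equation}\label{H}
i\e u_\e+\Delta u_\e+n(x)u_\e=-f(x),\qquad \e>0,
\end{equation}
and its limit as $\e\to0$, for an index of refraction whose limit $n_\infty$ at infinity depends on the direction. Perthame and Vega \cite{PV} proved, under a smallness condition on the negative part of $x\cdot\nabla n$, that
\begin{equation}\label{PVest}
\int_{|x|\ge R}|\nabla n_\infty|^2\,\frac{|u|^2}{|x|}\,dx<\infty .
\end{equation}
Thus the energy leaves along the critical directions of $n_\infty$. They raised the problem of showing that only local maxima can carry it. Our main purpose is to decide exactly which sets of critical directions carry energy.

We write $r=|x|$, $\omega=x/r$ and $S=S^{d-1}$. Derivatives of functions of $\omega$ are taken on $S$. We set
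$$\tn u\tn^2=\sup_{R\ge1}\frac1R\int_{|x|\le R}\big(|u|^2+|\nabla u|^2\big)dx,\qquad
\|f\|_a^2=\int_{\R^d}(1+|x|)^a|f|^2dx,$$
and call $f$ a {\em source} if $\|f\|_a<\infty$ for some $a>1$. Throughout the paper $n\in L^\infty(\R^d)$ is real. For $r\ge1$ we assume that $n=n_1+n_2$, with $n_1$ locally Lipschitz and
\begin{equation}\label{A1}
n_1\ge n_0>0,\qquad |\nabla n_1|\le Cr^{-1},\qquad |\p_rn_1|+|n_2|\le Cr^{-1-\sigma},
\end{equation}
for some $0<\sigma\le1$. No constant is assumed to be small. It follows that $n_1=n_\infty(\omega)+O(r^{-\sigma})$ for a Lipschitz function $n_\infty\ge n_0$.

Our first result identifies the solution given by the limiting absorption principle.

\begin{Tm}\label{T1}
Assume \eqref{A1} and let $\|f\|_a<\infty$, $a>1$. As $\e\to0$, $u_\e$ converges in $H^1_{\rm loc}$ to a solution $u$ of $\Delta u+nu=-f$, and
\begin{equation}\label{Som}
\tn u\tn^2+\int_{\R^d}\big|\nabla u-in_\infty^{1/2}u\,\omega\big|^2\frac{dx}{1+|x|}\le C_a\|f\|_a^2 .
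\end{equation}
It is the only solution in $H^2_{\rm loc}$ for which the integral in \eqref{Som} is finite.
\end{Tm}

We call $u$ the {\em outgoing solution}. For the remaining results we also assume
\begin{equation}\label{A2}
|\p^\alpha n_1|\le C_\alpha r^{-|\alpha|}\qquad\text{for $r\ge1$ and all }\alpha .
\end{equation}
Then $n_\infty$ is smooth. It satisfies the \L ojasiewicz inequality at a critical point $p$ if
\begin{equation}\label{Loj}
|n_\infty(\omega)-n_\infty(p)|^{\vartheta}\le C|\nabla n_\infty(\omega)|\quad\text{near $p$, for some }0<\vartheta<1 .
\end{equation}
Let $\cZ$ be the set of critical points where this fails. It is closed, and it is empty when $n_\infty$ is real analytic \cite{L}. Away from $\cZ$ the square in \eqref{PVest} can be removed.

\begin{Tm}\label{T2}
Assume \eqref{A1} and \eqref{A2}, and let $K\subset S\setminus\cZ$ be compact. The outgoing solution satisfies
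$$\int_{\R^d}\Big(|\nabla n_\infty(\omega)|^2+{\bf 1}_K(\omega)|\nabla n_\infty(\omega)|\Big)\frac{|u|^2}{1+|x|}\,dx\le C_{a,K}\|f\|_a^2 .$$
\end{Tm}

To state the main result we need the rays of the limiting medium that leave the unit sphere:
\begin{equation}\label{ray}
\ddot x=\tfrac12\nabla_x\big[n_\infty(x/|x|)\big],\qquad x(0)=\omega,\quad \dot x(0)=n_\infty^{1/2}(\omega)\,\omega',
\end{equation}
where $\omega,\omega'\in S$ and $\omega\cdot\omega'>0$. They go to infinity, because $\frac{d^2}{dt^2}|x|^2=2n_\infty$. For a Borel set $A\subset S$, let $m(A)$ be the Lebesgue measure of the set of pairs $(\omega,\omega')$ for which $x(t)/|x(t)|$ converges to a point of $A$. The measure $m$ depends on $n_\infty$ only.

\begin{Tm}\label{T3}
Assume \eqref{A1} and \eqref{A2}. Let $\Omega\subset S$ be an open set such that $\cZ\cap\Omega$ is totally disconnected.

\noindent(i) For every source $f$ there is a finite measure $\mu_f$ on $\Omega$ such that
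$$\lim_{R\to\infty}\frac1R\int_{|x|\le R}\vp(\omega)\,n_\infty^{1/2}(\omega)|u|^2\,dx=\int_\Omega\vp\,d\mu_f,\qquad \vp\in C_c(\Omega).$$

\noindent(ii) Let $A\subset\Omega$ be a Borel set. If $m(A)=0$, then $\mu_f(A)=0$ for every source $f$. If $m(A)>0$, then $\mu_f(A)>0$ for some $f\in C_c^\infty(\R^d)$.
\end{Tm}

One can take $\Omega=S$ if $n_\infty$ is analytic, or Morse--Bott, or has countably many critical points. One can always do so when $d=2$, since $\cZ$ lies in the boundary of the critical set. We say that $A$ {\em carries energy} if $\mu_f(A)>0$ for some $f$. The theorem reduces the question of \cite{PV} to one about ordinary differential equations, and gives the following answer.

\begin{Cor}\label{C}
Under the assumptions of Theorem \ref{T3}:

\noindent(i) $\mu_f$ is supported in $\{\nabla n_\infty=0,\ D^2n_\infty\le0\}$;

\noindent(ii) if $p\in\Omega$ is a local minimum of $n_\infty$, however degenerate, then $\{p\}$ carries no energy;

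\noindent(iii) an isolated critical point which is a local maximum carries energy;

\noindent(iv) if $d=2$, an isolated critical point carries energy if and only if it is not a local minimum;

\noindent(v) if $d\ge2$ and $n_\infty=\lambda+\omega_1^3$ with $\lambda\ge2$, the set $\{\omega_1=0\}$ carries energy, although it contains no local maximum.
\end{Cor}

The condition on $\Omega$ in Theorem \ref{T3} cannot be dropped.

\begin{Prop}\label{P}
For $d=3$ there are a smooth positive index $n=n_\infty(\omega)$, a source $f$ and a function $\vp\in C(S)$ for which the limit in Theorem \ref{T3} (i) does not exist.
\end{Prop}

We now compare these statements with earlier work. The role of the critical points was discovered by Herbst \cite{He}, who also proved the limiting absorption principle for smooth potentials homogeneous of degree zero; see also \cite{ACH}. The results closest to Theorem \ref{T3} are those of Herbst and Skibsted \cite{HS1,HS2} and of Hassell, Melrose and Vasy \cite{HMV1,HMV2}. For Morse functions they show that the scattering channels correspond exactly to the local maxima of $n_\infty$, and they describe the solutions in much more detail than we do. Their analysis uses normal forms at isolated hyperbolic fixed points of the ray flow. In Theorem \ref{T3} the fixed points need be neither isolated nor hyperbolic, and a ray may approach its limit as slowly as a power of $\log r$, or more slowly still. Parts (iv) and (v) of the corollary show that the conclusion of the Morse case then fails. What survives is the heuristic proposed in \cite{HS2}, that a channel is absent when few classical orbits enter it.

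The condition \eqref{Som} is proved in \cite[Theorem 1.4]{PV} for $n=\lambda+p$, where $\lambda$ is large, $|\p^\alpha p|\le Cr^{-|\alpha|}$ for $|\alpha|\le2$, $n-n_\infty=O(r^{-\delta})$, and the smallness condition mentioned above holds. By interpolation these hypotheses imply \eqref{A1}. That proof, like the related results in \cite{Zu,St}, relies on a solution of the eikonal equation as in Saito \cite{S}. Theorem \ref{T1} needs no such solution. On the other hand its constant comes from a compactness argument, and we do not recover the scale invariant estimates of \cite[Theorems 1.1 and 1.2]{PV}, whose hypotheses are not comparable with ours.

The main point in the proof of Theorem \ref{T3} is the following. Near a critical point where $D^2n_\infty\le0$, each ray is asymptotic to a ray on a center manifold. We construct commuting operators that represent the initial point of this second ray, and prove that their joint spectrum is absolutely continuous. For this we compare the spectral measure, scale by scale, with a smoother one, an idea borrowed from stochastic analysis \cite{FP,DR}. At the other critical points we use the uncertainty principle, as in \cite{HS2}. We replace the normal form by a defining function of an invariant manifold, in the spirit of Dyatlov \cite{Dy}.

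Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we reduce \eqref{H} to a unitary evolution in $r$, and prove Theorem \ref{T2} and Theorem \ref{T3} (i). Section 4 completes the proof of Theorem \ref{T3} and treats Corollary \ref{C}. The Appendix states the standard facts that we use and contains the examples.

\section{Proof of Theorem \ref{T1}}

We work in $L^2(S)$, with the inner product linear in its first entry. For $r\ge1$ put
$$v(r)=r^{\frac{d-1}2}u(r\,\cdot),\qquad \tilde f(r)=r^{\frac{d-1}2}f(r\,\cdot),\qquad M=-r^{-2}\Delta_S\ge0,\qquad B=n_1(r\,\cdot)-M.$$
Then \eqref{H} becomes
\begin{equation}\label{ode}
v''+Bv+i\e v=-\tilde f-qv,\qquad q=n_2-\tfrac{(d-1)(d-3)}{4r^2}=O(r^{-1-\sigma}).
\end{equation}
Let $\cF$ be the class of real smooth functions on $\R$ that are constant near $-\infty$. Our multipliers are functions of $B$ in this class.

\begin{Lem}\label{L21}
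Let $\theta\in\cF$. Then $[\theta(B),\vp]=O(r^{-1}\|\nabla\vp\|_\infty)$ for Lipschitz functions $\vp$ on $S$, and
\begin{gather}
\frac{d}{dr}\,\theta(B)=\frac2r\,M\theta'(B)+O(r^{-1-\sigma}),\label{der}\\
\|\theta(B)y-\theta(n_1)y\|\le C\la My,y\ra^{1/2}+Cr^{-1}\|y\|,\label{dif}\\
\Re M\theta(B)\ge(\tfrac34n_0-B)\theta(B)-Cr^{-1}\qquad\text{if }\theta\ge0.\label{pos}
\end{gather}
\end{Lem}

\proof Since $B$ is bounded above, in the first three assertions we may assume $\theta\in C_c^\infty$. By the Helffer--Sj\"ostrand formula \eqref{HSj} it is enough to prove them for $R=(B-z)^{-1}$, with $z$ bounded and constants polynomial in $|\Im z|^{-1}$. Give $H^1(S)$ the norm $\|(1+M)^{1/2}y\|$. Then $R:H^{-1}\to H^1$ has norm $O(|\Im z|^{-1})$, and $[B,\vp]:H^1\to H^{-1}$ has norm $O(r^{-1}\|\nabla\vp\|_\infty)$. The assertions follow from the identities
\begin{gather*}
[R,\vp]=-R[B,\vp]R,\qquad R'=-R\big(\p_rn_1+\tfrac2rM\big)R,\qquad RMR=MR^2+[R,n_1]R,\\
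R-(n_1-z)^{-1}=RM(n_1-z)^{-1}.
\end{gather*}
For \eqref{pos} write $M=\vp^2+\frac34n_0-B$ with $\vp=(n_1-\frac34n_0)^{1/2}$, and use $\vp^2\theta(B)=\vp\theta(B)\vp+O(r^{-1})$. \qed

Fix a positive $\ell\in\cF$, constant for $s\le0$, such that $\ell^2$ is convex and
$$\kappa(s):=\ell^2(s)-s$$
is positive for $s<n_0/2$ and zero for $s\ge n_0/2$. Put $\ell_1=2\ell'$ and $\theta_0=1-s\ell_1^2$. We have $\theta_0=1$ for $s\le0$ and $\theta_0=0$ for $s\ge n_0/2$. In between, $0\le(\ell^2)'\le1$ gives $\theta_0\ge\kappa/\ell^2\ge2\kappa/n_0$. Hence
\begin{equation}\label{th0}
\theta_0\ge0,\qquad(\tfrac34n_0-s)\theta_0(s)\ge\tfrac12\kappa(s).
\end{equation}
We write $\ell,\ell_1,\kappa$ for $\ell(B),\ell_1(B),\kappa(B)$, and set
$$D=\|v'\|^2+\|v\|^2+\la Mv,v\ra,\qquad E=\|v'\|^2+\la Bv,v\ra,\qquad e^2=\|v'-i\ell v\|^2+\la\kappa v,v\ra .$$
Note that $D\le C(E+2\la Mv,v\ra)$. In the first two steps $0<\e\le1$ and $u=u_\e\in H^2(\R^d)$. Multiplying \eqref{H} by $\bar u$ and taking real and imaginary parts gives
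\begin{equation}\label{eps}
\e\int_1^\infty D\,dr\le C\int|fu|\le C\|f\|_a\tn u\tn .
\end{equation}

\step{First step. Decay of the incoming part.} Consider
$$F=E-2\Im\la\ell v',v\ra+r^{-1}\Re\la\ell_1M\ell_1v',v\ra+\e\Re\la\ell^{-1}v',v\ra .$$
The operator $\ell_1M\ell_1=\ell_1n_1\ell_1-B\ell_1^2$ is bounded and its derivative is $O(r^{-1})$. Write $\simeq$ for equality up to $O(\mathcal R)$, where $\mathcal R=(r^{-1-\sigma}+\e r^{-1})D+\|\tilde f\|D^{1/2}$. By \eqref{ode} and Lemma \ref{L21},
\begin{align}
E'&\simeq\tfrac2r\la Mv,v\ra-2\e\Im\la v',v\ra,\label{Ep}\\
\big(-2\Im\la\ell v',v\ra\big)'&\simeq-\tfrac2r\Im\la M\ell_1v',v\ra+2\e\la\ell v,v\ra,\notag\\
\big(r^{-1}\Re\la\ell_1M\ell_1v',v\ra\big)'&\simeq\tfrac1r\la M\ell_1v',\ell_1v'\ra-\tfrac1r\Re\la MB\ell_1^2v,v\ra,\notag\\
\big(\e\Re\la\ell^{-1}v',v\ra\big)'&\simeq\e\la\ell^{-1}v',v'\ra-\e\la B\ell^{-1}v,v\ra.\notag
\end{align}
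We add these and complete the squares. With $y=\ell_1v'-iv$,
$$F'\simeq\tfrac1r\la My,y\ra+\tfrac1r\Re\la M\theta_0(B)v,v\ra+\e\|\ell^{-1/2}(v'-i\ell v)\|^2+\e\la\ell^{-1}\kappa v,v\ra .$$
By \eqref{pos} and \eqref{th0}, $F'\ge\frac1{2r}\la\kappa v,v\ra-C\mathcal R$. Also $r^{-1}F\simeq r^{-1}(\|v'-i\ell v\|^2-\la\kappa v,v\ra)$. So for $0<\gamma<\min(\frac14,\sigma,\frac{a-1}2)$,
$$(r^\gamma F)'\ge\gamma r^{\gamma-1}e^2-Cr^\gamma\mathcal R .$$
Since $D$ is integrable, $r^\gamma F\to0$ along a sequence. We integrate, use \eqref{eps}, and bound $F(1)$ by interior elliptic estimates. This gives
\begin{equation}\label{inc}
\int_1^\infty r^{\gamma-1}e^2\,dr\le C\big(\tn u\tn^2+\|f\|_a^2\big).
\end{equation}

\step{Second step. The a priori bound.} Integrating \eqref{Ep} we get, for $r\ge R_0$,
$$E(r)+2\int_r^\infty\la Mv,v\ra\frac{dt}{t}\le I:=C\big(R_0^{-\sigma}\tn u\tn^2+\|f\|_a\tn u\tn\big).$$
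Thus $\int_{R_0}^\infty\la Mv,v\ra\,dr/r\le I+|E(R_0)|$ and $D\le C(I+\la Mv,v\ra)$. It follows that $R^{-1}\int_{R_0}^RD\,dr\le C(I+|E(R_0)|)$, with $C$ independent of $R_0$. We fix $R_0$ large, absorb $R_0^{-\sigma}\tn u\tn^2$, and use elliptic estimates for $r\le R_0$. Together with \eqref{inc} this gives
\begin{equation}\label{apr}
\tn u\tn^2+\int_1^\infty\big(\la Mv,v\ra+r^\gamma e^2\big)\frac{dr}r\le C\|f\|_a^2+C\int_{|x|\le2R_0}|u|^2 .
\end{equation}
By \eqref{dif},
\begin{equation}\label{rad}
\|v'-in_\infty^{1/2}v\|\le \|v'-i\ell v\|+C\la Mv,v\ra^{1/2}+Cr^{-\sigma}\|v\| .
\end{equation}
So the left side of \eqref{apr} controls that of \eqref{Som}.

\step{Third step. Uniqueness.} We follow Kato \cite{K1}. Let $\e=0$ and $f=0$, and let the integral in \eqref{Som} be finite. The flux $\Im\la v',v\ra$ vanishes, so
$$\la n_\infty^{1/2}v,v\ra=-\Im\big\la v'-\tfrac{d-1}{2r}v-in_\infty^{1/2}v,\,v\big\ra .$$
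Hence $\int^\infty D\,dr/r<\infty$. For large $r$, \eqref{Ep} and $D\le C(E+2\la Mv,v\ra)$ give $E'\ge-Cr^{-1-\sigma}E$. If $E$ were positive at one large $r$ it would stay above a positive constant. So $E\le0$ for large $r$.

Let $v_j=r^jv$ and $E_j=\|v_j'\|^2+\la(B+j(j+1)r^{-2}-r^{-1})v_j,v_j\ra$. Then
\begin{gather*}
(r^2E_j)'=2r(2j+1)\|v_j'\|^2+\la(2rn_1+r^2\p_rn_1-1)v_j,v_j\ra-2r\Re\la(1+rq)v_j,v_j'\ra,\\
r^{-2j}E_j=E+\tfrac jr(\|v\|^2)'+\big(j(2j+1)r^{-2}-r^{-1}\big)\|v\|^2 .
\end{gather*}
The first expression is nonnegative for $r\ge R_1$ and $j\ge j_1$, with $R_1,j_1$ large. Suppose $v(r_1)\ne0$ for some $r_1\ge R_1$. Then $E_j(r_1)>0$ for a large $j$, and so $E_j>0$ for $r\ge r_1$. The second identity gives $(\|v\|^2)'>0$ for large $r$, which contradicts $\int^\infty D\,dr/r<\infty$. Thus $u$ has compact support, and $u=0$ by unique continuation.

\step{Fourth step. Conclusion.} The last term of \eqref{apr} can be dropped. Otherwise there are solutions $u_j$ of norm one in $L^2(|x|\le2R_0)$ with $\|f_j\|_a\to0$, and necessarily $\e_j\to0$. By \eqref{apr}, \eqref{rad} and Fatou's lemma, a subsequence converges in $H^1_{\rm loc}$ to a nonzero solution as in the third step, which is impossible. The same compactness and uniqueness show that $u_\e$ converges. The limit satisfies \eqref{Som} and
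\begin{equation}\label{fin}
\int_1^\infty\big(\la Mv,v\ra+r^\gamma e^2\big)\frac{dr}r\le C\|f\|_a^2 .
\end{equation}
This proves Theorem \ref{T1}.

\section{The one-way equation}

From now on we assume \eqref{A2}. By interpolation, after decreasing $\sigma$, every derivative of $n_1-n_\infty$ in the variables $(\log r,\omega)$ is $O(r^{-\sigma})$.

\subsection{Reduction to a unitary evolution}

Let $\Lambda\in\cF$ vanish for $s\le0$ and equal $\sqrt s$ for $s\ge n_0/5$. The equation
\begin{equation}\label{ow}
w'=i\Lambda(B)w,\qquad r\ge1,
\end{equation}
has a unitary propagator $U$ on $L^2(S)$, which preserves $H^2(S)$. We identify a solution with its value at $r=1$. If this value is in $H^2(S)$, then
\begin{equation}\label{owest}
\int_1^\infty\la Mw,w\ra\frac{dr}r<\infty,\qquad \la\kappa w,w\ra=O(r^{-\sigma}).
\end{equation}
Indeed, $\la Bw,w\ra$ is bounded above and has derivative $\frac2r\la Mw,w\ra+O(r^{-1-\sigma})$. Also $(\frac34n_0-s)|\kappa'(s)|\ge\kappa(s)$ by convexity. So \eqref{der}, and \eqref{pos} with $\theta=-\kappa'$, give $\la\kappa w,w\ra'\le-\frac2r\la\kappa w,w\ra+Cr^{-1-\sigma}$.

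\begin{Lem}\label{L31}
For each source $f$ there is a unique solution $w=Wf$ of \eqref{ow} such that the outgoing solution satisfies
$$\lim_{R\to\infty}\frac1R\int_1^R\|n_\infty^{1/4}v-w\|^2dr=0 .$$
The map $W$ is linear, $\|Wf\|\le C_a\|f\|_a$, and $W(C_c^\infty(\R^d))$ is dense in $L^2(S)$.
\end{Lem}

\proof Let $\chi_0\in\cF$ be $0$ for $s\le n_0/4$ and $1$ for $s\ge n_0/3$. Put $\theta_\pm=s^{\pm1/4}\chi_0$ and $\tilde w=\frac12(\theta_+(B)v-i\theta_-(B)v')$. By \eqref{ode} and \eqref{der},
$$\tilde w'-i\Lambda(B)\tilde w=\frac Mr\Big[(\theta_+'+\ell\theta_-')(B)v-i\theta_-'(B)(v'-i\ell v)\Big]+O\big(\|\tilde f\|+r^{-1-\sigma}D^{1/2}\big).$$
We have $|\theta_+'+\ell\theta_-'|\le C\kappa^{1/2}$, and $M$ is bounded on the spectral subspace $\{B\ge0\}$. So the first term on the right is $O(e/r)$. Moreover $\tilde w=\frac12(\theta_++\ell\theta_-)(B)v+O(e)$. By \eqref{fin} and \eqref{dif},
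\begin{equation}\label{wt}
\|\tilde w(1)\|+\int_1^\infty\|\tilde w'-i\Lambda(B)\tilde w\|\,dr+\Big(\int_1^\infty\|\tilde w-n_\infty^{1/4}v\|^2\frac{dr}r\Big)^{1/2}\le C\|f\|_a .
\end{equation}
So $Wf=\lim U^*\tilde w$ exists, and only the density remains to be proved.

Let $w$ solve \eqref{ow} with data in $H^2(S)$. Define $u$ by $v=\theta_-(B)w$ for $r\ge2$, cut off smoothly so that $u=0$ for $r\le1$. By \eqref{A2} and \eqref{HSj}, $\frac{d^2}{dr^2}\theta_-(B)=O(r^{-2})$. Hence, by \eqref{der} and \eqref{owest},
$$v''+Bv=\frac{4i}rM\,(s^{1/4}\chi_0')(B)w+O(r^{-1-\sigma})=O(r^{-1-\sigma/2}),\qquad v'-i\ell v=O(r^{-\sigma/2}).$$
Thus $f=-\Delta u-nu$ has $\|f\|_a<\infty$ for $a<1+\sigma$. Since $D$ is bounded, \eqref{Ep} gives $\int\la Mv,v\ra\,dr/r<\infty$. By \eqref{rad}, $u$ is the outgoing solution. By \eqref{dif} and \eqref{owest}, $Wf=w$. Finally, $C_c^\infty$ is dense for the norm $\|\cdot\|_a$. \qed

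\subsection{Rays and monotone quantities}

We now use the time $\tau=\log r$ and the semiclassical parameter $h=h(\tau)=e^{-\tau}$. The calculus is recalled in A.1, where $N=N(d)$ is the number of derivatives it needs. Equation \eqref{ow} reads $\p_\tau w=ih^{-1}\Lambda(B)w$. The operator $-\Lambda(B)$ has principal symbol $G_\tau=-\Lambda(n_1(e^\tau\omega)-|\xi|^2)$ on $T^*S$. Hence, for compactly supported symbols $a=a_\tau$,
\begin{equation}\label{Eg}
\frac d{d\tau}U^*\Op(a)U=U^*\Op\big((\p_\tau+X_\tau)a\big)U+O(h\|a\|_{C^N}),\qquad X_\tau=\{G_\tau,\cdot\}-\xi\cdot\p_\xi .
\end{equation}
The term $\xi\cdot\p_\xi$ comes from the dependence of $h$ on $\tau$. We have $X_\tau=X+O(h^\sigma)$ with all derivatives, where $X$ is defined with $n_\infty$ in place of $n_1$.

Put $b=n_\infty-|\xi|^2$, so that $Xb=2|\xi|^2\ge2(n_0-b)$. In $\{b>n_0/5\}$ the flow of $X$ is
\begin{equation}\label{flow}
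\frac{d\omega}{d\tau}=\frac{\xi}{\sqrt b},\qquad \frac{\nabla\xi}{d\tau}=-\xi+\frac{\nabla n_\infty}{2\sqrt b}.
\end{equation}
This is \eqref{ray} written for $\dot x=\sqrt b\,\omega+\xi$ and $\tau=\log|x|$. Every ray, and every trajectory of $X$, enters $\{b>n_0/5\}$ and stays there. Therefore $m(A)>0$ if and only if the trajectories of $X$ that converge to a point of $A\times\{0\}$ fill a set of positive measure in $T^*S$.

Below, $\beta$ denotes a smooth compactly supported function of $|\xi|^2$, with $0\le\beta\le1$ and $\beta=1$ near $\xi=0$. Let $\varrho=|\xi|+|\nabla n_\infty|$. If $\beta$ has small support and $c_0>0$ is small, \eqref{flow} shows that $\mathcal E=b+c_0\beta\,\xi\cdot\nabla n_\infty$ satisfies
\begin{equation}\label{Lyap}
X\mathcal E\ge c_1\varrho^2\quad\text{on }T^*S,\qquad c_1>0 .
\end{equation}
The next lemma is a regularized form of the argument of \L ojasiewicz, as used for damped oscillators in \cite{HJ}.

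\begin{Lem}\label{L32}
Let $K_1,K_2\subset T^*S$ be compact, with $K_1\cap(\cZ\times\{0\})=\emptyset$. There are $0<\gamma\le\frac12$ and uniformly bounded real symbols $\Theta_\tau$, supported in a fixed compact set, such that $\Theta_\tau$ and $\p_\tau\Theta_\tau$ are $O(h^{-1/2})$ in $C^{N+1}$ and $g_\tau:=X\Theta_\tau$ satisfies
$$g_\tau\ge0,\qquad(\p_\tau+X_\tau)\Theta_\tau=g_\tau+O(h^\gamma),\qquad g_\tau\ge\varrho-Ch^\gamma\text{ on }K_1,\qquad g_\tau\ge\varrho^2\text{ on }K_2 .$$
\end{Lem}

\proof A suitable nondecreasing function of $\mathcal E$ gives the bound on $K_2$. It also gives the bound on $K_1$ near any point where $\varrho>0$. By compactness, and by adding the symbols, it remains to treat a neighborhood of a point $(p,0)$ where \eqref{Loj} holds. We may assume $\vartheta\ge\frac12$, and then $|\mathcal E-n_\infty(p)|^\vartheta\le C\varrho$ near $(p,0)$. Let $0\le\zeta\in C_c^\infty(\R)$ equal $1$ near $0$, let $\delta$ be a small positive power of $h$, and put
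$$\Theta_\tau=\int_{-\infty}^{\mathcal E-n_\infty(p)}\zeta(t)(t^2+\delta^2)^{-\vartheta/2}dt .$$
By \eqref{Lyap}, $X\Theta_\tau\ge0$ everywhere, and $X\Theta_\tau\ge c\varrho^2/(\varrho+\delta^\vartheta)\ge c(\varrho-\delta^\vartheta)$ near $(p,0)$. Moreover $\p_\tau\Theta_\tau=O(\delta^{1-\vartheta})$ and $(X_\tau-X)\Theta_\tau=O(h^\sigma/\delta)$, and each derivative in $(\omega,\xi)$ costs at most a factor $\delta^{-1}$. \qed

By G\aa rding's inequality, $\Op(g_\tau)+Ch^\gamma\ge0$. Applying \eqref{Eg} to $\Theta_\tau$ we find, for all solutions of \eqref{ow},
\begin{equation}\label{smooth}
\int_0^\infty\big\la(\Op(g_\tau)+Ch^\gamma)w,w\big\ra\,d\tau\le C'\|w\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T2} and of Theorem \ref{T3} (i)}

We shall use the elliptic estimate
\begin{equation}\label{ell}
\|(1-\Op(\beta))y\|\le C\la My,y\ra^{1/2}+Ch\|y\| .
\end{equation}

\noindent{\bf Proof of Theorem \ref{T2}.} Let $\vp\ge0$ be smooth, equal to $1$ on $K$ and to $0$ near $\cZ$. Let $a_\tau=|\nabla n_\infty|^2+\vp\,(|\nabla n_\infty|^2+\delta^2)^{1/2}$, with $\delta$ a small positive power of $h$. Lemma \ref{L32}, G\aa rding's inequality and \eqref{smooth} give
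$$\int_0^\infty\|a_\tau^{1/2}\Op(\beta)w\|^2d\tau\le C\|w\|^2$$
for solutions of \eqref{ow}. By \eqref{wt}, Duhamel's formula and Minkowski's inequality, the same integral is at most $C\|f\|_a^2$ when $w$ is replaced by $\tilde w$, and then by $n_\infty^{1/4}v$. Finally \eqref{ell} and \eqref{fin} allow us to remove $\Op(\beta)$. \qed

\noindent{\bf Proof of Theorem \ref{T3} (i).} Let $\mathcal C$ be the algebra of real $\vp\in C_c^\infty(\Omega)$ that are locally constant near $\cZ$. Let $O\Subset O'\Subset\Omega$ be balls. The compact set $\cZ\cap\overline{O'}$ is totally disconnected. So it is a disjoint union of compact sets $\cZ_1\supset\cZ\cap\overline O$ and $\cZ_2\supset\cZ\cap\p O'$. A cutoff equal to $1$ near $\overline O\cup\cZ_1$ and to $0$ near $(S\setminus O')\cup\cZ_2$ belongs to $\mathcal C$. In particular $\mathcal C$ is dense in $C_0(\Omega;\R)$, by the Stone--Weierstrass theorem.

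Let $a=\vp\beta$, with $\vp\in\mathcal C$ or $\vp=1$. Then $|Xa|\le C\varrho$, and $Xa=0$ near $\cZ\times\{0\}$. By Lemma \ref{L32}, $\pm\Op(Xa)\le C(\Op(g_\tau)+Ch^\gamma)$. We now use Kato's smoothness argument \cite{K2}. For bounded self-adjoint operators,
\begin{equation}\label{CS}
\pm T\le \mathcal K\quad\Longrightarrow\quad|\la Tw_1,w_2\ra|\le\la\mathcal Kw_1,w_1\ra^{1/2}\la\mathcal Kw_2,w_2\ra^{1/2}.
\end{equation}
With \eqref{Eg} and \eqref{smooth}, this shows that $U^*\Op(a)U$ converges strongly. For $\vp=1$ the limit is the identity, by \eqref{owest} and \eqref{ell}. Thus
\begin{equation}\label{xi0}
\|w-\Op(\beta)w\|\to0\quad\text{as }\tau\to\infty,\quad\text{for every $\beta$ and every solution $w$}.
\end{equation}
It follows that $U^*\vp U$ converges strongly for $\vp\in\mathcal C$, hence for $\vp\in C_0(\Omega)$. The limit is a $*$-homomorphism in $\vp$. So it equals $\int\vp\,d\E$ for a projection valued measure $\E$ on $\Omega$. We write $\mu_w(A)=\|\E(A)w\|^2$. By Lemma \ref{L31}, assertion (i) holds with $\mu_f=\mu_{Wf}$. \qed

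The bound $g_\tau\ge\varrho^2$ and \eqref{smooth} show that $\E$ is supported in the critical set. Along each trajectory of $X$, \eqref{Lyap} gives $\varrho\to0$, and Lemma \ref{L32} shows that every $\vp\in\mathcal C$ has a limit. Hence $m$ is also supported in the critical set, and {\em a trajectory that stays over a compact subset of $\Omega$ converges}.

\section{Proof of Theorem \ref{T3} (ii) and of Corollary \ref{C}}

By the density in Lemma \ref{L31} and a countable covering of the critical set, Theorem \ref{T3} (ii) follows from the next statement.

\begin{Prop}\label{P41}
Every critical point $p\in\Omega$ has a neighborhood $O$ such that, for Borel sets $A\subset O$, $\E(A)=0$ if and only if $m(A)=0$.
\end{Prop}

\subsection{A local model}

Let $\nu=n_\infty^{1/2}(p)$ and let $\lambda_1,\dots,\lambda_{d-1}$ be the eigenvalues of $D^2n_\infty(p)$. Take normal coordinates at $p$ along the eigenvectors, and regard functions as half-densities. For a small $\ep>0$, write the resulting coordinates on $T^*S$ as $\ep z$, with $z=(y,\eta)\in\R^{2d-2}$. Let $a^\w=a^\w(y,\hbar D_y)$ be the Weyl quantization with $\hbar=h/\ep^2$.

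Microlocally in $|z|\le5$, equation \eqref{ow} has the Hamiltonian $\ep^{-2}G_\tau(\ep z)$ and a real subprincipal symbol. We cut off the latter in $4\le|z|\le5$. We do the same with the difference between the Hamiltonian and the quadratic function
$$-\ep^{-2}\nu+\frac{|\eta|^2}{2\nu}-\frac1{4\nu}\sum_j\lambda_jy_j^2 .$$
This gives an equation on $L^2(\R^{d-1})$,
\begin{equation}\label{mod}
\p_\tau\psi=-iL\psi,\qquad L=\hbar^{-1}\mathcal G_\tau^\w+\mathcal G_{1,\tau}^\w,
\end{equation}
which agrees with \eqref{ow} up to $O(h)$ microlocally in $|z|<4$. Its propagator $\cV=\cV(\tau)$ is unitary. Its vector field is $\tilde X_\tau=\mathsf Az+\cN_\tau(z)$, and equals $X_\tau$ for $|z|\le4$. Here $\cN_\tau$ is supported in $|z|\le5$. With all derivatives, $\cN_\infty=O(\ep)$ and $\cN_\tau-\cN_\infty=O_\ep(h^\sigma)$. The linear part is
\begin{equation}\label{lin}
\dot y_j=\eta_j/\nu,\qquad\dot\eta_j=-\eta_j+\lambda_jy_j/(2\nu).
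\end{equation}
The $j$-th block has one positive and one negative eigenvalue if $\lambda_j>0$. Its eigenvalues are $0$ and $-1$ if $\lambda_j=0$, and they have negative real parts if $\lambda_j<0$.

We use the following conventions. The letter $\ep'$ stands for positive numbers, which may change from line to line and tend to $0$ with $\ep$. We first fix $\ep$ small, and then consider times $\tau\ge\tau_1(\ep)$ with $\tau_1$ large. Constants $C$ may depend on $\ep$. We write $a=O_*(\theta)$ if $a$ and its derivatives in $z$, up to a large order depending only on $d$, are $O(\theta)$. Operator identities are verified on Schwartz functions, which all our propagators preserve, since $L$ is quadratic up to a compactly supported smooth symbol.

To compare \eqref{ow} with \eqref{mod} we add absorption. Let $0\le V\le1$ be smooth, with $V=0$ for $|z|\le2$ and $V=1$ for $|z|\ge3$. Consider
\begin{equation}\label{damp}
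\p_\tau\psi=-iL\psi\mp(V^\w)^2\psi .
\end{equation}
We solve this forward in time with the upper sign, and backward with the lower sign. We speak of {\em forward} and {\em backward solutions}. In both cases, if $\psi_0$ is the datum, $\|\psi\|\le\|\psi_0\|$ and $\int\|V^\w\psi\|^2d\tau\le\frac12\|\psi_0\|^2$.

Choose $\chi=\vp\beta$ supported in $|z|<2$, where $\vp\in\mathcal C$ equals $1$ on a ball $O$ centered at $p$. Put $Jw=\chi^\w(\chi_1w)$, where $\chi_1(y)$ is a cutoff equal to $1$ for $|y|\le5$. By \eqref{xi0}, if $w=\E(O)w$ and $a$ is smooth with bounded derivatives,
\begin{equation}\label{Jw}
\lim_{\tau\to\infty}\|a^\w Jw\|^2=\int_O|a(\omega,0)|^2d\mu_w .
\end{equation}

\begin{Lem}\label{L42}
(a) Let $w$ solve \eqref{ow}. On $[t,T]$ let $\psi$ be the forward solution with $\psi(t)=Jw(t)$, or the backward solution with $\psi(T)=Jw(T)$. Then $\sup_{[t,T]}\|\psi-Jw\|\to0$ as $t\to\infty$, uniformly in $T$.

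(b) If $\psi$ is a forward solution, there is a solution $w$ of \eqref{ow} with $\|w-J^*\psi\|\to0$.
\end{Lem}

\proof Apply Lemma \ref{L32} with $K_1=\operatorname{supp}X\chi$. Let $0\le\tilde\chi\le1$ be supported in $|z|<4$ and equal to $1$ for $|z|\le3$. Then
$$\pm(X\chi)^\w\le\mathcal K_\tau:=C\big((\tilde\chi g_\tau)^\w+Ch^\gamma\big),$$
and $\int\la\mathcal K_\tau\chi_1w,\chi_1w\ra d\tau\le C\|w\|^2$ by \eqref{smooth}. Since $V=1$ on $\operatorname{supp}\nabla\tilde\chi$, a solution of \eqref{damp} satisfies
$$\frac d{d\tau}\la(\tilde\chi\Theta_\tau)^\w\psi,\psi\ra=\la(\tilde\chi g_\tau)^\w\psi,\psi\ra+O\big(\|V^\w\psi\|^2+h^\gamma\|\psi\|^2\big).$$
So also $\int\la\mathcal K_\tau\psi,\psi\ra d\tau\le C\|\psi_0\|^2$. Next, $(\p_\tau+iL)Jw=(X\chi)^\w\chi_1w+O(h^\sigma)$ and $V^\w J=O(h)$. By \eqref{CS}, for any solution $\psi_1$ of \eqref{damp},
$$\Big|\frac d{d\tau}\la Jw,\psi_1\ra\Big|\le\la\mathcal K_\tau\chi_1w,\chi_1w\ra^{1/2}\la\mathcal K_\tau\psi_1,\psi_1\ra^{1/2}+Ch^\sigma\|w\|\|\psi_1\| .$$
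For (a), let $\psi_1$ run in the direction opposite to $\psi$, from an arbitrary unit datum at the time considered. Then $\la\psi,\psi_1\ra$ is constant, and we integrate the last inequality. For (b), take $\psi_1=\psi$ and the supremum over $\|w\|=1$. This shows that $U^*J^*\psi$ is Cauchy as $\tau\to\infty$. \qed

\subsection{The case of a positive eigenvalue}

Suppose $\lambda_1>0$. We show that $m(O)=0$ and $\E(O)=0$.

Split $z=(z_u,z_{cs})$ according to the unstable and center-stable subspaces of $\mathsf A$. By \eqref{lin} the components of $z_u$ can be taken of the form $y_j+c_j\eta_j$, where $\lambda_j>0$. To make the system autonomous, add the stable variable $s=h^{\sigma/l}$, with $l=l(d)$ large. Extend $\cN_\tau-\cN_\infty$ by zero to $s\le0$, and cut it off outside a small neighborhood of $s=0$. It is then small in $C^{l-1}$. By A.1 there is an invariant manifold $z_u=\Gamma(s,z_{cs})$ with $\Gamma=O_*(\ep')$. The function $Q=z_u-\Gamma(s,z_{cs})$ satisfies
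\begin{equation}\label{Q}
(\p_\tau+\tilde X_\tau)Q=\big(\mathsf A_u+O_*(\ep')\big)Q,\qquad \p_{y_1}Q_1\ge\tfrac12,
\end{equation}
where $\mathsf A_u$ is diagonal and positive. A trajectory of $\tilde X_\infty$ that is bounded in forward time therefore lies in the null set $\{Q|_{s=0}=0\}$. So $m(O)=0$.

Let $w=\E(O)w$, and let $\psi$ be the backward solution with $\psi(T)=Jw(T)$. By \eqref{Q},
$$\big(\p_\tau+iL-(V^\w)^2\big)Q^\w\psi=\big(\mathsf A_u+O(\ep')\big)Q^\w\psi+O(h)\psi .$$
Hence $\frac d{d\tau}\|Q^\w\psi\|\ge c\|Q^\w\psi\|-Ch$ with $c>0$, and $\|Q^\w\psi(\tau)\|\le Ce^{-c(T-\tau)}+Ch$. Given $\tau$, choose $T$ so large that $\|Q^\w\psi(\tau)\|\le2Ch$. With $\theta=\arctan\eta_1$ we get, at time $\tau$,
$$\Big\la\Big(\frac{\p_{y_1}Q_1}{1+\eta_1^2}\Big)^\w\psi,\psi\Big\ra=\frac i\hbar\la[\theta^\w,Q_1^\w]\psi,\psi\ra+O(h)\le C\|\theta^\w\psi\|+Ch .$$
By Lemma \ref{L42}, $\psi(\tau)=Jw(\tau)+o(1)$ as $\tau\to\infty$. By \eqref{Jw} the right side tends to $0$. The symbol on the left is at least $\frac1{10}$ for $|z|\le2$, so the left side is at least $\frac1{10}\|w\|^2+o(1)$. Thus $w=0$.

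\subsection{The case of a nonpositive Hessian: asymptotic variables}

Suppose now that $\lambda_1=\dots=\lambda_k=0$ and that the other eigenvalues are negative. We allow $k=0$, and then regard $\R^0$ as a point of measure one.

The center coordinates of \eqref{lin} are $c_j=y_j+\eta_j/\nu$, $j\le k$. We choose stable coordinates $z_s$, the first $k$ being $\eta_1,\dots,\eta_k$, such that $\mathsf A_sz_s\cdot z_s\le-2\alpha|z_s|^2$. Here $0<\alpha<\sigma/2$ is independent of $\ep$. By A.1, $\tilde X_\infty$ has an invariant manifold
$$\Sigma=\{P=0\},\qquad P=z_s-\Gamma(c),\qquad \Gamma=O_*(\ep'),\quad\Gamma(0)=0.$$
For $x\in\R^k$, let $\iota(x)$ be the point of $\Sigma$ where $c=x$. In this coordinate the flow on $\Sigma$ is the flow $\phi_t$ of a compactly supported field $F=O_*(\ep')$. Moreover
\begin{equation}\label{cP}
\tilde X_\tau c=F(c)+R_\tau,\qquad \tilde X_\tau P=\big(\mathsf A_s+O_*(\ep')\big)P+O_*(h^\sigma),
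\end{equation}
with $R_\tau=O_*(\ep')$ and $|R_\tau|\le\ep'(|P|+h^\alpha)$.

Along trajectories, $\frac d{d\tau}|P|\le-\frac32\alpha|P|+\frac12\alpha h^\alpha$. If $\Phi_{t,\tau}$ is the flow of $\tilde X$ from time $\tau$ to time $t\ge\tau$, it follows that
\begin{equation}\label{Rdec}
|R_t\circ\Phi_{t,\tau}|\le\ep'e^{-\alpha(t-\tau)}\big(|P|+h(\tau)^\alpha\big).
\end{equation}
The computation made for $Q$ gives the same differential inequality for $\|P^\w\psi\|$, if $\|\psi\|\le1$ and $\psi$ solves \eqref{mod} or is a forward solution. We call $\psi$ {\em regular at time $\tau$} if
$$\|\psi\|\le1,\qquad\|P^\w\psi\|\le h(\tau)^\alpha .$$
Both evolutions therefore preserve regularity. Every Schwartz function is a multiple of a regular one.

\begin{Lem}\label{L43}
For each $\tau_0\ge\tau_1$ there are commuting self-adjoint operators $\cY=(\cY_1,\dots,\cY_k)$ on $L^2(\R^{d-1})$ with the following properties.

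(a) Let $a\in C_c^\infty(\R^{2d-2})$ be real and $a_\tau=a\circ\iota\circ\phi_{\tau-\tau_0}$. If $\psi$ is regular at time $\tau\ge\tau_0$, then
$$\|\cV^*a^\w\psi-a_\tau(\cY)\cV^*\psi\|\le Ch^{\alpha/2}.$$

(b) The joint spectral measure of $\cY$ is absolutely continuous.

(c) If $A'\subset\R^k$ is a Borel set of positive measure, then ${\bf 1}_{A'}(\cY)\ne0$ for $\tau_0$ large enough.
\end{Lem}

\proof All constants below are independent of $\tau_0$. If $e=O_*(h^{-\ep'})$ vanishes on $\Sigma$, then $e=\sum e_jP_j$ with $e_j=O_*(h^{-\ep'})$. So
\begin{equation}\label{van}
\|e^\w\psi\|\le Ch^{-\ep'}\big(\|P^\w\psi\|+h\|\psi\|\big).
\end{equation}
This proves the lemma if $k=0$. We assume $k\ge1$.

\step{First step. An almost conserved symbol.} The semigroup $e^{t\mathsf A}$ is bounded. By Gronwall's lemma, the derivatives of $\Phi_{t,\tau}$ and of $\phi_{\pm(t-\tau)}$, up to the order we need, are $O(e^{\ep'(t-\tau)})$, uniformly for small $\ep$. With $K=1+4/\alpha$, set
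$$\bar Y_\tau=\phi_{\tau-K\tau}\circ c\circ\Phi_{K\tau,\tau},\qquad Y_\tau=\phi_{\tau_0-\tau}\circ\bar Y_\tau .$$
This is the usual asymptotic phase, truncated at time $K\tau$. Both functions are of the form $c+O_*(h^{-\ep'})$. By \eqref{cP},
$$\bar Y_\tau-c=\int_\tau^{K\tau}\big(D\phi_{\tau-t}(c)R_t\big)\circ\Phi_{t,\tau}\,dt .$$
The integrand is $O(\ep'e^{\ep'(t-\tau)})$ in $C^2$. Fix $C_0$ such that $\{|P|<C_0\}$ contains $\{|z|\le5\}$. Then \eqref{Rdec} and interpolation give
\begin{equation}\label{Ybar}
\|\bar Y_\tau-c\|_{C^1(|P|\le C_0)}\le\ep',\qquad |\bar Y_\tau-c|\le Ch^\alpha\ \text{ on }\Sigma .
\end{equation}
Also by \eqref{Rdec},
$$(\p_\tau+\tilde X_\tau)Y_\tau=K\big(D\phi_{\tau_0-K\tau}(c)R_{K\tau}\big)\circ\Phi_{K\tau,\tau}=O\big(h^{4-\ep'}(1+|P|)\big),$$
and this function is $O_*(h^{-\ep'})$. Multiply and divide it by $1+|P|^2$, and interpolate. It takes the form $e_0+\sum e_jP_j$, with $\|e_j\|_{C^N}\le Ch$ for all $j\geq0$. Hence $\dot Y:=\p_\tau(Y_\tau^\w)+i[L,Y_\tau^\w]$ is a bounded operator, and
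\begin{equation}\label{DY}
\|\dot Y\psi\|\le Ch^{1-\ep'}\big(\|\psi\|+\|P^\w\psi\|\big).
\end{equation}

\step{Second step. Construction of $\cY$ and proof of (a).} For $\zeta\in\R^k$ let $T(\zeta)=\exp(i\zeta\cdot Y_\tau^\w)$. Since $[P^\w,Y_\tau^\w]=O(h^{1-\ep'})$,
\begin{equation}\label{PT}
\|P^\w T(\zeta)\psi\|\le\|P^\w\psi\|+C|\zeta|h^{1-\ep'}\|\psi\| .
\end{equation}
For a regular solution $\psi$ of \eqref{mod},
$$\frac d{d\tau}\cV^*T(\zeta)\psi=i\int_0^1\cV^*T((1-t)\zeta)\,\zeta\cdot\dot Y\,T(t\zeta)\psi\,dt=O\big(|\zeta|h^{1-\ep'}(1+|\zeta|h^{1-\ep'})\big)$$
by \eqref{DY} and \eqref{PT}. So $\cV^*T(\zeta)\cV$ converges strongly, locally uniformly in $\zeta$. The commutators of the components of $Y_\tau^\w$ tend to zero in norm. The limit is therefore a strongly continuous unitary representation of $\R^k$, which we write $e^{i\zeta\cdot\cY}$. If $\psi$ is regular at time $\tau$, then
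\begin{equation}\label{TY}
\|e^{i\zeta\cdot\cY}\cV^*\psi-\cV^*T(\zeta)\psi\|\le C|\zeta|h^{1-\ep'} .
\end{equation}
The second factor has been dropped because the left side is at most $2$.

The functions $a_\tau$ are $O_*(h^{-\ep'})$ and are supported in a fixed compact set. Differentiating $T(-t\zeta)(e^{it\zeta\cdot Y_\tau})^\w$ in $t$ gives $T(\zeta)-(e^{i\zeta\cdot Y_\tau})^\w=O(h^{1-\ep'}(1+|\zeta|)^{N+1})$. By Fourier inversion and \eqref{TY},
$$a_\tau(\cY)\cV^*\psi=\cV^*(a_\tau\circ Y_\tau)^\w\psi+O(h^{1-\ep'}).$$
The symbol $e=a-a_\tau\circ Y_\tau=a-a\circ\iota\circ\bar Y_\tau$ is $O_*(h^{-\ep'})$, and it is $O(h^\alpha)$ on $\Sigma$ by \eqref{Ybar}. So $(e\circ\iota\circ c)^\w=O(h^\alpha)$. Applying \eqref{van} to $e-e\circ\iota\circ c$ proves (a).

\step{Third step. Proof of (b).} For $j,l\le k$ we have $\{P_j,c_l\}=\delta_{jl}$. By \eqref{Ybar}, the matrix $(\{P_j,Y_{\tau,l}\})_{j,l\le k}$ is invertible on $\Sigma$. Its inverse $\mathsf M(c)$ is $O_*(h^{-\ep'})$, and is bounded when $\tau=\tau_0$. The symbols
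$$\Pi_j=\sum_{l\le k}\mathsf M_{jl}(c)\arctan P_l=O_*(h^{-\ep'})$$
vanish on $\Sigma$, and so does $\{\Pi_j,Y_{\tau,l}\}-\delta_{jl}$. We use the formula
$$[\Pi_j^\w,T(\zeta)]=i\int_0^1T((1-t)\zeta)\,[\Pi_j^\w,\zeta\cdot Y_\tau^\w]\,T(t\zeta)\,dt .$$
With \eqref{van} and \eqref{PT} it gives, for $\|\psi\|\le1$,
\begin{equation}\label{conj}
\hbar^{-1}[\Pi_j^\w,T(\zeta)]\psi=\zeta_jT(\zeta)\psi+O\Big(|\zeta|h^{-\ep'}\big(\|P^\w\psi\|+h+h|\zeta|\big)\Big).
\end{equation}

Let $\psi$ be a regular solution of \eqref{mod}, and let $\mu$ be the spectral measure of $\cY$ in the constant vector $\cV^*\psi$. Let $\gamma_\delta$ be the centered Gaussian density on $\R^k$ with covariance $\delta^2I$, and let $g_\delta$ be the unitary Fourier transform of $\gamma_\delta^{1/2}$. For a time $\tau\ge\tau_0$ and $h\le\delta\le1$, define
$$\mathcal I\psi(x)=(2\pi)^{-k/2}\int e^{-i\zeta\cdot x}g_\delta(\zeta)\,T(\zeta)\psi\,d\zeta,\qquad\rho(x)=\|\mathcal I\psi(x)\|^2 .$$
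By Plancherel's theorem, $\mathcal I$ is an isometry into $L^2(\R^k;L^2(\R^{d-1}))$. If $T(\zeta)\psi$ is replaced by $\cV e^{i\zeta\cdot\cY}\cV^*\psi$, then $\rho$ becomes $\mu*\gamma_\delta$. Since $\||\zeta|^lg_\delta\|_{L^2}=C_l\delta^{-l}$, \eqref{TY} gives
\begin{equation}\label{r1}
\|\rho-\mu*\gamma_\delta\|_{L^1}\le Ch^{1-\ep'}/\delta .
\end{equation}
By \eqref{conj}, $\p_j\mathcal I\psi=-\frac i\hbar(\Pi_j^\w\mathcal I\psi-\mathcal I\Pi_j^\w\psi)$, up to an error that we again estimate by Plancherel's theorem. The first term does not contribute to $\p_j\rho=2\Re\la\p_j\mathcal I\psi,\mathcal I\psi\ra$, because $\Pi_j^\w$ is self-adjoint. Hence
\begin{equation}\label{r2}
\|\nabla\rho\|_{L^1}\le Ch^{-1}\|\Pi^\w\psi\|+Ch^{-\ep'}\delta^{-1}\big(\|P^\w\psi\|+h/\delta\big).
\end{equation}
Now $\gamma_{2\delta}=\gamma_\delta*\gamma_{\sqrt3\delta}$ and $\|\rho-\rho*\gamma_{\sqrt3\delta}\|_{L^1}\le C\delta\|\nabla\rho\|_{L^1}$. So \eqref{r1}, \eqref{r2} and \eqref{van} give
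\begin{equation}\label{r3}
\|\mu*\gamma_\delta-\mu*\gamma_{2\delta}\|_{L^1}\le Ch^{-\ep'}\Big(\frac\delta h\|P^\w\psi(\tau)\|+\delta+\frac h\delta\Big).
\end{equation}
The left side does not depend on $\tau$. For small $\delta$ choose $\tau$ so that $h=\delta^{1+\alpha/2}$. Since $\|P^\w\psi\|\le h^\alpha$, we obtain
\begin{equation}\label{r4}
\|\mu*\gamma_\delta-\mu*\gamma_{2\delta}\|_{L^1}\le C\delta^{\alpha/4}.
\end{equation}
Thus $\mu*\gamma_{2^{-j}}$ converges in $L^1$, and $\mu$ is absolutely continuous. Multiples of regular vectors are dense, so (b) follows.

\step{Fourth step. Proof of (c).} Let $x_0$ be a density point of $A'$ and let $h_0=h(\tau_0)$. By \eqref{Ybar} there is $z_0\in\Sigma$ with $Y_{\tau_0}(z_0)=x_0$. Let $\psi$ solve \eqref{mod}, with $\psi(\tau_0)$ the normalized Gaussian coherent state at $z_0$. At time $\tau_0$ the symbols $P$, $\Pi$ and $Y-x_0$ vanish at $z_0$. Their gradients at $z_0$ are bounded, and their higher derivatives are $O(h_0^{-\ep'})$. By Taylor's formula,
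\begin{equation}\label{coh}
\|P^\w\psi\|+\|\Pi^\w\psi\|+\|(Y^\w-x_0)\psi\|\le Ch_0^{1/2}\qquad\text{at time }\tau_0 .
\end{equation}
In particular $\psi$ is regular if $\tau_0$ is large.

We claim that \eqref{r4} holds for all $\delta\le h_0^{2/3}$. If $\delta^{1+\alpha/2}\le h_0$, we choose $\tau$ as before. Otherwise we use \eqref{r3} at time $\tau_0$, where $\delta h_0^{-1/2}\le\delta^{1/4}$ and $h_0/\delta\le\delta^{\alpha/2}$.

Let $\rho$ correspond to $\tau=\tau_0$ and $\delta=h_0^{2/3}$. Summing \eqref{r4} over dyadic scales and using \eqref{r1}, we see that $\mu-\rho\,dx\to0$ in total variation as $\tau_0\to\infty$. By \eqref{r2} and \eqref{coh}, $\|\nabla\rho\|_{L^1}\le Ch_0^{-1/2}$.

By \eqref{TY} and \eqref{coh}, $\|(e^{i\zeta\cdot\cY}-e^{i\zeta\cdot x_0})\cV^*\psi\|\le C|\zeta|h_0^{1/2}$. Letting $\zeta\to0$ gives $\int|x-x_0|^2d\mu\le Ch_0$. So a ball $\mathcal B$ with center $x_0$ and radius $C'h_0^{1/2}$ has $\mu(\mathcal B)\ge\frac12$. By Sobolev's inequality,
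$$\int_{\mathcal B\setminus A'}\rho\,dx\le C\|\nabla\rho\|_{L^1}|\mathcal B\setminus A'|^{1/k}\le Ch_0^{-1/2}|\mathcal B\setminus A'|^{1/k}.$$
This tends to $0$, since $x_0$ is a density point. Hence $\mu(A')>0$ for large $\tau_0$. \qed

\subsection{End of the proof of Proposition \ref{P41}}

We continue with a nonpositive Hessian. Let $\mathcal S$ be the set of $x\in\R^k$ for which $\iota\phi_t(x)$ converges to a point of $\{|z|<4\}$. This point is a zero of $X$, and we write it $(\omega_*(x),0)$. For a Borel set $A\subset O$ put $A'=\omega_*^{-1}(A)$.

\step{First step. The rays.} We claim that
\begin{equation}\label{cl}
m(A)>0\iff|A'|>0 .
\end{equation}
Let $\Phi_t$ be the flow of $\tilde X_\infty$. The proof of \eqref{Ybar} shows that $\bar Y=\lim_{t\to\infty}\phi_{-t}\circ c\circ\Phi_t$ exists, that $\bar Y=c$ on $\Sigma$, and that $\|\bar Y-c\|_{C^1(|P|\le C_0)}\le\ep'$. So $\bar Y$ is a submersion of $\{|P|<C_0\}$ onto $\R^k$. Since $\bar Y\circ\Phi_t=\phi_t\circ\bar Y$ and $P\circ\Phi_t\to0$, we have $|\Phi_t(z)-\iota\phi_t\bar Y(z)|\to0$. Thus $\Phi_t(z)$ converges to a point of $A\times\{0\}$ if and only if $\bar Y(z)\in A'$. Such trajectories of $\tilde X_\infty$ are eventually trajectories of $X$, and conversely. Flows preserve null sets, so \eqref{cl} follows.

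\step{Second step. Forward solutions.} Let $\psi$ be a regular forward solution, and put $\hat\psi=\cV^*\psi$ and $V_\tau=V\circ\iota\circ\phi_{\tau-\tau_0}$. Lemma \ref{L43} (a), with $a=1-V^2$, gives $\p_\tau\hat\psi=-V_\tau^2(\cY)\hat\psi+O(h^{\alpha/2})$. Hence
\begin{equation}\label{Duh}
\hat\psi(\tau)=\exp\Big(-\int_t^\tau V_s^2(\cY)\,ds\Big)\hat\psi(t)+O(e^{-\alpha t/2}),\qquad\tau\ge t .
\end{equation}
So $\hat\psi(\tau)$ has a limit. Its spectral measure $\mu_\infty$ is absolutely continuous by Lemma \ref{L43} (b), and is carried by the set where $\int^\infty V_s^2\,ds<\infty$. For $x$ in this set, $\iota\phi_t(x)$ eventually stays in $|z|\le\frac72$, since its speed is bounded. It is then a trajectory of $X$ over a compact subset of $\Omega$, and so $x\in\mathcal S$. By Lemma \ref{L43} (a) and dominated convergence,
\begin{equation}\label{law}
\lim_{\tau\to\infty}\|a^\w\psi\|^2=\int_{\mathcal S}a(\omega_*(x),0)^2\,d\mu_\infty(x),\qquad a\in C_c^\infty\text{ real}.
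\end{equation}

\step{Third step. Conclusion.} Suppose $m(A)=0$. By inner regularity we may assume that $A$ is compact. Let $w=\E(A)w$ and $\delta>0$. By Lemma \ref{L42} (a) there is a forward solution $\psi$, with Schwartz datum, such that $\|\psi-Jw\|\le\delta$ for all large $\tau$. It is a multiple of a regular one. Compare \eqref{Jw} with \eqref{law}, and let $a$ decrease to the indicator of $A\times\{0\}$, with $0\le a\le1$. We get $\|w\|\le\delta+\mu_\infty(A')^{1/2}$. By \eqref{cl}, $\mu_\infty(A')=0$. So $w=0$, and $\E(A)=0$.

Suppose $m(A)>0$. By \eqref{cl} and Lemma \ref{L43} (c), we can choose $\tau_0$ and a regular solution $\psi_0$ of \eqref{mod} with ${\bf 1}_{A'}(\cY)\cV^*\psi_0\ne0$. Let $\psi$ be the forward solution with $\psi(t)=\psi_0(t)$. For each $x\in A'$ we have $V_s(x)=0$ for large $s$. So \eqref{Duh} shows that $\mu_\infty(A')>0$ if $t$ is large. Let $w$ be given by Lemma \ref{L42} (b). Since $\chi=1$ on $O\times\{0\}$, \eqref{law} shows that $\mu_w$ coincides on $O$ with the image of $\mu_\infty$ under $\omega_*$. Thus $\mu_w(A)=\mu_\infty(A')>0$.

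This proves Proposition \ref{P41}, and with it Theorem \ref{T3}.

\subsection{Proof of Corollary \ref{C}}

Assertion (i) was proved in Sections 3.3 and 4.2. Assertion (v) is proved in A.2.

(ii) By (i) we may assume $D^2n_\infty(p)=0$, so that $k=d-1$. Since $p$ is a local minimum, Taylor's formula gives $|\nabla n_\infty|^2\le o(1)\,(n_\infty-n_\infty(p))$ as $\omega\to p$. Suppose $\iota\phi_t(x)\to(p,0)$. As $b$ increases to $n_\infty(p)$, we have $n_\infty-n_\infty(p)\le|\xi|^2$, and so $|\nabla n_\infty|\le o(1)|\xi|$. By \eqref{flow}, $\xi$ and the speed of the trajectory are $O(e^{-t/2})$. But $|F(\phi_tx)|\ge e^{-\ep't}|F(x)|$. Hence $F(x)=0$, and $x=0$. By \eqref{cl}, $m(\{p\})=0$.

(iii) The maximum is strict. For small $\delta$, the component of $\{b>n_\infty(p)-\delta\}$ containing $(p,0)$ is a small neighborhood of this point, and it is forward invariant. Since $\varrho\to0$, all its trajectories converge to $(p,0)$.

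(iv) It remains to consider a point $p$ which is not a local extremum. Then $n_\infty''(p)=0$, and $n_\infty<n_\infty(p)$ on one side of $p$. The curve $\Sigma$ is close to the $y$-axis. On a short arc of $\Sigma$ over that side, the flow has no fixed point other than the endpoint $(p,0)$. It cannot move away from $(p,0)$, because $b$ is nondecreasing and $b<n_\infty(p)$ on the arc. So the arc is attracted to $(p,0)$, and $m(\{p\})>0$ by \eqref{cl}.

\section{Appendix}

{\bf A.1. Basic facts.} For $\theta\in C_c^\infty(\R)$ there is a compactly supported extension $\tilde\theta$ to $\mathbb C$ with $\bar\p\tilde\theta=O(|\Im z|^\infty)$. For self-adjoint $B$,
\begin{equation}\label{HSj}
\theta(B)=\frac1\pi\int_{\mathbb C}\bar\p\tilde\theta(z)\,(B-z)^{-1}\,d\Re z\,d\Im z .
\end{equation}
We use this formula and the following semiclassical facts from \cite[Chapters 7, 8]{DS} and \cite[Chapters 4, 14]{Zw}. On $S$ we define $\Op$ by the Weyl quantization in finitely many charts, so that real symbols give self-adjoint operators. Then $h\p_h\Op(a)=\Op(\xi\cdot\p_\xi a)$. Put $\{a,b\}=\p_\xi a\cdot\p_\omega b-\p_\omega a\cdot\p_\xi b$. There is $N=N(d)$ such that, for symbols supported in a fixed compact set,
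\begin{gather*}
\|\Op(a)\|\le C\|a\|_{C^N},\qquad \Op(a)\ge\inf a-Ch\|a\|_{C^N}\quad(a\text{ real; G\aa rding's inequality}),\\
\|\Op(a)\Op(b)-\Op(ab)\|+\big\|\tfrac ih[\Op(a),\Op(b)]-\Op(\{a,b\})\big\|\le Ch\|a\|_{C^N}\|b\|_{C^N}.
\end{gather*}
The same holds for the Weyl quantization on $\R^{d-1}$ without a support condition. There the remainders involve only derivatives of the symbols, so linear terms may be added to $a$ and $b$. The commutator formula is exact when one symbol is a polynomial of degree at most two. If $B=h^2\Delta_S+n_1$ and $\theta\in C_c^\infty(\R)$, then $\theta(B)=\Op(\theta(n_1-|\xi|^2))+h\Op(a_1)+O(h^2)$ with $a_1\in C_c^\infty$. This is uniform for $n_1$ in a bounded subset of $C^\infty(S)$.

We use the invariant manifold theorem \cite{Ke,V} in its global form. Let $E_1\oplus E_2$ be a splitting invariant under a real matrix $\mathsf A$. Assume that the eigenvalues have real part $\le0$ on $E_1$ and $>0$ on $E_2$, or else $\ge0$ on $E_1$ and $<0$ on $E_2$. Let $j\ge1$ and $\ep'>0$. If $\cN(0)=0$ and $\|\cN\|_{C^{j+1}}$ is small enough, the flow of $\mathsf Az+\cN(z)$ leaves invariant the graph of a map $\Gamma:E_1\to E_2$ with $\Gamma(0)=0$ and $\|\Gamma\|_{C^j}\le\ep'$.

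\bigskip
\noindent{\bf A.2. Two examples.}

\medskip
\noindent{\bf Proof of Corollary \ref{C} (v).} Let $n_\infty=\lambda+\omega_1^3$, and consider the nonempty open set
$$\{\omega_1<0,\quad|\xi|<3\omega_1^2,\quad b>\lambda-13^{-3}\}\subset T^*S .$$
In it $b\ge1$ and $|\omega_1|<1/13$. We check that it is forward invariant under \eqref{flow}. The function $b$ is nondecreasing. Since $|\dot\omega_1|\le3\omega_1^2$, the function $\omega_1$ cannot vanish in finite time. At a point where $|\xi|=3\omega_1^2>0$,
$$\frac d{d\tau}\big(|\xi|-3\omega_1^2\big)\le-3\omega_1^2+\tfrac32\omega_1^2+18|\omega_1|^3<0 .$$
As $n_\infty$ is analytic, each trajectory in this set converges to a critical point, which must lie in $\{\omega_1=0\}$. So $m(\{\omega_1=0\})>0$, and Theorem \ref{T3} applies. \qed

\noindent{\bf Proof of Proposition \ref{P}.} We use a spiraling gradient flow, of the type of the example in \cite{PM}. On $S^2$ take Mercator coordinates $(t,\theta)$, with metric $\cosh^{-2}t\,(dt^2+d\theta^2)$. Put $s=1/t$ and $\psi=s-\theta$. Let $g_1\in C^\infty(S^2)$ vanish for $t\le0$ and equal $-\exp(-s+2\sin\psi)$ for small $t>0$. In the latter region the flow of $\ep\nabla g_1$ is
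$$\dot\theta=2\ep|g_1|\cosh^2t\,\cos\psi,\qquad\dot\psi=\ep|g_1|\cosh^2t\,\big[s^4(1-2\cos\psi)-2\cos\psi\big].$$
Lift $\theta$ to $\R$. For $\delta$ small and $\theta_1$ large, the strip $\{|\psi+\pi/3|<\delta,\ \theta>\theta_1\}$ is forward invariant. In it $\dot\theta=C_1e^{-\theta}(1+O(\delta))$, with $C_1>0$. So its trajectories satisfy $t\to0$ and $\theta=\log(C_1\tau)+O(\delta)$ for large $\tau$.

Let $g=e^{\ep g_1}$ and $n=n_\infty=g^2+|\nabla g|^2$. Then $rg(\omega)$ solves the eikonal equation. Let $g^{1/2}a(\tau,\cdot)$ be the half-density transported by the above flow from a nonzero real smooth function compactly supported in the strip. Put
$$u=r^{-1}e^{irg(\omega)}a(\log r,\omega)\qquad\text{for }r\ge2,$$
cut off smoothly near the origin. For small $\ep$, the derivatives of $a$ of order at most two are $O(r^{1/4})$. The transport equation $\p_\tau(ga^2)+\operatorname{div}(a^2\nabla g)=0$ holds. So for $r\ge2$ we have $f:=-\Delta u-nu=-e^{irg}\Delta(a/r)=O(r^{-11/4})$, and $f$ is a source. Moreover
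$$|\nabla u-in^{1/2}u\,\omega|\le C|\nabla g_1||u|+Cr^{-7/4}.$$
Since $g_1$ is bounded and increases at the rate $\ep|\nabla g_1|^2$ along the flow, $\int_0^\infty\!\int_S|\nabla g_1|^2ga^2\,d\omega\,d\tau$ is finite. Hence $u$ is the outgoing solution, by Theorem \ref{T1}.

The energy $\int_Sn^{1/2}a^2d\omega$ on the sphere of radius $r$ stays between two positive constants. For large $r$ it is supported within distance $O(\delta)$ of the point of the equator with longitude $\log(C_1\log r)$. This longitude tends to infinity, but it varies by $o(1)$ on $\delta R\le r\le R$. So the limit in Theorem \ref{T3} (i) does not exist for a continuous $\vp$ equal to $\cos\theta$ near the equator. \qed

\end{document}
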